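# Rigorous bounds on site percolation thresholds of the Archimedean lattices

Claude

*Autonomous unpublished manuscript*

## Abstract

The site percolation threshold of the square lattice is proved to satisfy $p_c\ge0.57$. The best earlier lower bound, $0.556$, dates from 1996. Upper bounds are proved for five other Archimedean lattices: $0.5812$ for $(3^3,4^2)$ and $(3^2,4,3,4)$, $0.608$ for $(3^4,6)$, $0.7497$ for $(4,8^2)$, and $0.7665$ for $(4,6,12)$. The first of these holds for every periodic lattice of triangles and quadrilaterals with at most two quadrilaterals at a vertex. The proofs rest mainly on counting pivotal sites, and all of them can be checked by hand.

## I. Introduction

The eleven Archimedean lattices are the tilings of the plane by regular polygons with a single class of vertices. The site threshold $p_c$ is known exactly for three of them: the triangular, Kagomé and $(3,12^2)$ lattices. Suding and Ziff [1] measured eight of the thresholds to about six digits and fitted them to a formula involving the polygons around a vertex. Jacobsen [2] sharpened several of these estimates, and Elisov [3] has extended them to many non-uniform tilings. Riordan and Walters [4] obtained narrow statistical confidence intervals. None of these results is a deterministic bound, and the proved bounds are much weaker.

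Our main aim is to raise the lower bound for the square lattice, whose threshold is estimated at $0.592746$. After the bounds $0.503$ of Tóth and $0.522$ of Zuev, Menshikov and Pelikh [5] reached $0.541$, and van den Berg and Ermakov [6] reached $0.556$. We know of no later improvement. We prove $p_c\ge0.57$, which closes more than a third of the remaining gap.

Our second aim is to bound the thresholds measured in [1] from above, using only the polygons at a vertex. Earlier upper bounds come from lattice containment and from Wierman's substitution method [7–9].

### A. Nomenclature

Lattices are named by the cyclic list of polygons at a vertex, as in [1]. Sites are open with probability $p$, and $q=1-p$. "Cluster" means open cluster unless stated otherwise. A cluster *touches* a site if it contains it or is adjacent to it. A site is *pivotal* for an event if changing its state changes the outcome. An open pivotal site is *red*, as in [10].

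## II. Method

### A. Crossings and red sites

Take an approximately square region of side $n$. Join its left and right sides to two extra sites $o$ and $z$, which are always open. Let $E$ be the event that $o$ and $z$ are connected. We use the following standard facts [11,12].

1. On a periodic planar lattice, $\Pr(E)\to0$ as $n\to\infty$ if $p<p_c$, and $\Pr(E)\to1$ if $p>p_c$. The same holds for bond percolation.
2. The site thresholds of such a lattice and its matching lattice sum to one. In particular, periodic triangulations have $p_c=1/2$.
3. Russo's formula: if site $x$ has probability $p_x$, then $\partial\Pr(E)/\partial p_x=\Pr(x\text{ red})/p_x$.

A crossing can be extended through a boundary layer of bounded width at a bounded cost in probability. So, to prove $p_c\le p$, it suffices to bound $\Pr(E)$ below by its value in a model that is supercritical outside such a layer.

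Two geometric facts are also needed. First, $o$ and $z$ can be joined by an arc outside the region, so no circuit avoiding both can separate them. Second, all red sites lie on a shortest open path from $o$ to $z$. That path has no chords, so **a red site has at most two red neighbors**.

### B. Local counts

We repeatedly fix the configuration $\eta$ outside a small set of sites, and write $L(\eta)$ and $R(\eta)$ for the clusters of $o$ and $z$ in $\eta$. Only the case $L\ne R$ contributes.

Consider disjoint groups of $i$ and $j$ sites. Both contain an open site with probability $P_{ij}=(1-q^i)(1-q^j)$. On that event, count the groups with exactly one open site, and let $K_{ij}$ be the expectation of this count. Then

$$K_{11}=2p^2,\quad K_{12}=p^2(1+3q),\quad K_{13}=p^2(1+q+4q^2),\quad K_{22}=4p^2q(1+q).\tag{1}$$

Comparing pivotal probabilities along a path of models goes back to Menshikov and to Aizenman and Grimmett [13]. Treating the two sublattices of the square lattice differently, and closing the argument with the matching lattice, follows [5,6]. Comparisons with filled faces are standard in substitution bounds [7–9], and randomly filled faces were studied numerically in [14]. The new ingredient is the count of red neighbors.

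## III. Results and discussion

### A. Percolation thresholds

Table I lists the bounds proved below.

**Table I.** The earlier bounds are the best known to us. The earlier upper bounds are rounded, have not been rechecked against the original tables, and are not used in any proof.

| Lattice | Earlier bound | This work | Estimate [1–3] |
|---|---|---|---|
| $(4^4)$ | $\ge0.556$ [6] | $\ge0.57$ | 0.59275 |
| $(3^3,4^2)$ | $\le0.667$ ([9], containment) | $\le0.5812$ | 0.55021 |
| $(3^2,4,3,4)$ | $\le0.667$ ([9], containment) | $\le0.5812$ | 0.55081 |
| $(3^4,6)$ | $\le0.653$ [8] | $\le0.608$ | 0.57950 |
| $(4,8^2)$ | $\le0.786$ [8] | $\le0.7497$ | 0.72972 |
| $(4,6,12)$ | $\le0.771$ [8] | $\le0.7665$ | 0.74780 |

By fact 2, the first line also gives $p_c\le0.43$ for the square lattice with both diagonals.

### B. Lower bound for the square lattice

Draw the square lattice with B sites at $\mathbb Z^2$ and A sites at $\mathbb Z^2+(\frac12,\frac12)$, each A site joined to its four nearest B sites. The region is $[0,n]^2$. Let A sites be open with probability $a=1-t$ and B sites with probability $b$, and put $\bar b=1-b$. We follow the path

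$$b(t)=\frac{0.43\exp(0.24t-0.1375t^2)}{1-t^2},\qquad0\le t\le0.43.\tag{2}$$

Here $b(0)=0.43$ and $0.5702<b(0.43)<0.5703$. Along the path, $d\ln b/d\ln a=-\kappa/2$, where

$$\kappa=\frac{4t}{1+t}+\delta,\qquad\delta=2a(0.24-0.275t).$$

Let $V$ be a set of B sites at distance at least 4 from the boundary. Let $N_A$ and $N_V$ be the expected numbers of red A sites and of red sites in $V$. We shall prove

$$2N_A\ge\kappa N_V.\tag{3}$$

More precisely, there is an $\varepsilon>0$, independent of $t$, $n$ and $V$, such that (3) holds whenever the B sites within distance 4 of $V$ have probabilities within $\varepsilon$ of $b(t)$.

**Deduction of the bound.** Suppose $p_c<0.57$. Then $\Pr(E)\to1$ at $t=0.43$. Decrease $t$ to zero in $J$ stages, with $b$ changing by less than $\varepsilon$ in each. In stage $j$, raise $a$ everywhere, but lower $b$ only on the set $V_j$ of B sites in $[4j,n-4j]^2$. By Russo's formula and (3),

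$$\frac{d\Pr(E)}{da}=\frac{2N_A-\kappa N_{V_j}}{2a}\ge0.$$

Hence $\Pr(E)\to1$ in the final model too.

In that model, the sites of $V_J$ are closed with probability $0.57>p_c$. With probability tending to one, they contain a top-to-bottom closed path with unit steps in $\mathbb Z^2$. This path extends through the boundary layer with probability at least $0.42^{8J}$, and it then blocks $E$. This is a contradiction, so $p_c\ge0.57$.

It remains to prove (3). We first take all B probabilities equal to $b$.

**Step 1: Reduction to stars.** Call a red A site with exactly one red neighbor a *fork*. The *star* of a B site $v$ consists of $v$ and its A neighbors. Given the configuration $\eta$ off the star, and given that $v$ is open, let $P(\eta)$ be the probability that $v$ is red. Let $K(\eta)$ be the expected number of red neighbors of $v$, counted only when $v$ is red.

Put $X_v=K-\kappa P$ for $v\in V$, and $X_v=K$ otherwise. Counting adjacent red pairs from both ends gives

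$$2N_A-\kappa N_V\ge N_{\rm fork}+b\sum_v\mathbb E X_v,\tag{4}$$

where $N_{\rm fork}$ is the expected number of forks.

Evaluate (1) at $p=a$, and write $K_{1k}-\kappa P_{1k}=a^2x_k$ and $K_{22}-\kappa P_{22}=-2a^2d$. Then

$$x_1=\frac{2a}{1+t}-\delta,\qquad x_2=a-\delta(1+t),$$
$$x_3=\frac{a^2}{1+t}-\delta(1+t+t^2),\qquad d=\frac{\delta(1+t)^2}{2}.$$

Clearly $x_2\ge x_3$ and $x_1\ge2x_3$. The Appendix verifies

$$x_3>0,\tag{5a}$$
$$\bar b\,x_2>d,\tag{5b}$$
$$\bar b^2x_2+b^2t(1+t)>(1-\bar b^2)d,\tag{5c}$$
$$x_3/2+tb/\bar b>d.\tag{5d}$$

**Step 2: The negative terms.** Let $v\in V$. A neighbor of $v$ touched by both $L$ and $R$ must be closed if $v$ is red, so we condition on such neighbors being closed. Let $\mathcal L$ and $\mathcal R$ be the sets of neighbors touched only by $L$ and only by $R$. If $v$ is red, each set contains an open site, and a sole open site in either set is red.

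Suppose $|\mathcal L|=1$. Condition on that site being open, and on the states of the neighbors outside $\mathcal L\cup\mathcal R$. Some sites of $\mathcal R$ may have to be closed to prevent a connection avoiding $v$. Given this, $v$ is red exactly when at least one of the remaining $k\le3$ sites is open. Since $x_k>0$, we get $X_v\ge0$. The case $|\mathcal R|=1$ is the same.

Suppose $|\mathcal L|=|\mathcal R|=2$ and some cluster of $\eta$ touches both sets. Then $v$ is red for $j\le3$ patterns with two open neighbors, for at most $2j/3$ patterns with three, and for none with four. Hence

$$K\ge\Big(1+\frac{3t}{3t+2a}\Big)P\ge\frac{K_{13}}{P_{13}}P\ge\kappa P.$$

The remaining case is $|\mathcal L|=|\mathcal R|=2$ with no cluster touching both sets. Call such an $\eta$ *bad*. It has $X_v\ge-2a^2d$. By planarity, the two sites of $\mathcal L$ are consecutive around $v$.

From now on, contributions to (4) are measured in units of $ba^2$. A bad $\eta$ thus costs at most $2d$ times its probability. We pay this cost from the other terms of (4).

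**Step 3: Classes.** A *frame* is a choice of $v\in V$, of one of four directions, and of one of the two terminals. Translate, rotate and rename so that these are the origin, the upward direction and $o$. Label the nearby sites

$$l=(-1,1),\quad m=(0,1),\quad r=(1,1),\quad v'=(-1,0),$$
$$e=(-\tfrac12,\tfrac12),\quad u=(\tfrac12,\tfrac12),\quad f=(-\tfrac12,-\tfrac12),\quad w=(\tfrac12,-\tfrac12).$$

Call $\{l,m,r\}$ the *row*. Call $\eta$ *aligned* if $R$ touches both $f$ and $w$, and no cluster touches both $\{o,e,u\}$ and $\{z,f,w\}$. The sites $(\pm1,0)$ are then closed.

An aligned $\eta$ is *double* if $L$ touches both $e$ and $u$, and *single* if it touches exactly one. Every bad $\eta$ is double in exactly two frames, so we assign cost $d$ to each double. A single contributes at least $x_2$, and for given $v$ it is single in only one frame.

A *class* consists of the aligned configurations that agree off the row. Let $\xi$ be its member with the row closed. A row site is *free* if it is not adjacent to a cluster of $\xi$ touching $\{z,f,w\}$. The members of the class are obtained from $\xi$ by opening arbitrary sets of free sites. Within a class, the free sites are therefore independently open with probability $b$.

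Let $T$ be the set of free sites adjacent to $L(\xi)$. Two row sites are *linked* if both are free and some cluster of $\xi$ touches both. If $T$ is empty, the class has no doubles.

We shall use the following observation. A circuit that passes consecutively through $l,e,v$ and avoids $m$ and $v'$ separates $m$ from $v'$. If it also avoids $f$, it separates $m$ from $f$.

**Step 4: Classes with $T\ne\emptyset,\{m\}$.** Let $S$ and $D$ be the probabilities of single and double within the class.

Suppose all three row sites are open, and each of $m,r$ is joined to $o$ in $\eta$ without the other. Open $v$, $u$ and at least one of $f,w$, and close $e$. Then $u$ is a fork with red neighbor $v$. This has probability $b\,at(1-t^2)$, which is $t(1+t)$ in our units. The mirror statement holds for $e$. Let $M$ be the expected number, within the class, of sites $e,u$ that qualify in this way.

Up to reflection, the cases are as follows.

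| $T$ | Condition | $S\ge$ | Upper bound | $M\ge$ |
|---|---|---|---|---|
| $\{l\}$ | $m,r$ both linked to $l$ | $b\bar b^2$ | $S+D\le b$ | $b^3$ |
| $\{l,r\}$ | $m$ linked to $l$ and $r$ | $2b\bar b^2$ | $S+D\le2b$ | $2b^3$ |
| $\{l,m,r\}$ | | $2b\bar b^2$ | $S+D\le2b$ | $2b^3$ |
| $\{l\}$ | at most one site linked to $l$ | $b\bar b$ | $D\le b$ | $0$ |
| $\{l,r\}$ | $m$ not linked to $l$ | $b\bar b$ | $D\le b$ | $0$ |
| $\{l,m\}$ | | $b\bar b$ | $D\le b$ | $0$ |

In the first three lines, opening only an end site belonging to $T$ gives a single, and $S+D=1-\bar b^{|T|}$. The third line uses $1+\bar b+\bar b^2\le2$.

In the last three lines, a single results from opening $l$ and closing, respectively, the linked site (if any), $r$, or $m$. For the last line we need that $r$ is not linked to $l$. A linking cluster $Q$ would differ from $L$, since $r\notin T$, and from $R$, since $l$ is free. The circuit through $l,e,v,u,r,Q$ would separate $m$ from $f$, and hence $o$ from $z$. This is impossible.

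By (5c) in the first three lines and (5b) in the others,

$$Sx_2+Mt(1+t)\ge Dd.$$

These classes therefore pay for their own doubles. Nothing is spent from a class that has no doubles.

**Step 5: Classes with $T=\{m\}$.** Let $\eta$ be a double, so that $m$ is open. One of the sites $(\pm\frac12,\frac32)$ lies in $L(\xi)$. Choose one by a fixed rule. By reflection, suppose it is $(-\frac12,\frac32)$.

This site is adjacent to $l$, so $l$ is not free. Thus $l$ is closed and adjacent to a cluster $Q$ of $\xi$ touching $\{z,f,w\}$. Note that $Q$ is also a cluster of $\eta$.

In fact $Q$ touches $f$. This is clear if $Q=R$. If $Q\ne R$ touched $w$, the circuit through $l,e,v,w,Q$ would separate $o$ from $z$.

Take a path $\pi$ in $Q$ from a neighbor of $l$ to a neighbor of $f$. The circuit $\Gamma=(l,\pi,f,v,e)$ separates $m$ from $v'$. The neighbors of $v'$ are $e$, $f$ and $h_\pm=(-\frac32,\pm\frac12)$.

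Let $L^+$ be the cluster of $o$ after $u$ and $w$ are added to $\eta$ as open sites. By alignment, $L^+$ avoids $\Gamma$ and does not touch $f$. It therefore lies on the same side of $\Gamma$ as $m$. Each of $h_\pm$ lies either in $Q$ or on the side of $v'$. Hence

$$L^+\text{ touches none of }f,\ h_+,\ h_-.\tag{6}$$

We use two sources of payment.

*Forks.* Open $v',v,e,f$, close $u$, and leave $w$ arbitrary. By (6), $e$ and $m$ are red. The sites $v$ and $v'$ are not red, since each bypasses the other. So $e$ is a fork. Relative to $\eta$, the probability is $(b/\bar b)\,ba^2t$, which contributes $tb/\bar b$.

*Corners.* Instead close $v$, leave $u,w$ arbitrary, and let $\eta'$ be the resulting configuration off the star of $v'$. Call $\eta'$ a *corner*. For a fixed frame and side, the corners have total probability at least that of the doubles producing them. Indeed, closing $v$ costs a factor $\bar b$, and forgetting the closed site $v'$ restores it.

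By (6), $L(\eta)\subseteq L(\eta')\subseteq L^+$, so $e$ is the only neighbor of $v'$ touched by $L(\eta')$. No other cluster of $\eta'$ touches $e$, because $l$ and $v$ are closed. A path from $z$ through $R(\eta)$ to $f$ shows that $R(\eta')$ touches $k\ge1$ of the sites $f,h_\pm$. Therefore $X_{v'}(\eta')\ge a^2x_k$. We claim $x_3/2$ of this contribution.

By (5d), the two sources together cover the cost $d$.

**Step 6: Nothing is spent twice.**

*Forks.* Each fork used has one red neighbor and one closed neighbor, at unit distance from each other. These two sites and the order of the red sites determine the frame and, within either step, the original $\eta$.

To distinguish the steps, put the fork at $u$, its red neighbor at the origin and its closed neighbor at $(1,0)$. The site at $(-1,1)$ is then open for a fork of Step 4 and closed for a fork of Step 5.

*Repeated claims on a corner.* Given $v'$, $\eta'$ and the terminal playing the role of $o$, the sites $e$ and $m$ are determined. There are then two choices of $v$, so at most $x_3\le x_k$ is claimed. Both terminals can play the role of $o$ only if $k=1$, and then at most $2x_3\le x_1$ is claimed.

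*Corners spent in Step 4.* Suppose $\eta'$ is single in a frame at $v'$. Then $R(\eta')$ touches either $\{h_+,h_-\}$ or $\{f,h_-\}$.

In the first case, follow a path from $z$ through $R(\eta)$ to $f$, starting after its last visit to $h_\pm$, if there is one. This gives a cluster of $\eta'$ touching both $f$ and $\{z,h_+,h_-\}$, which contradicts alignment.

In the second case, the row is $\{(-2,1),l,m\}$. The path $\pi$ must avoid $h_+$ and $(-2,1)$. Otherwise part of it would give a cluster of $\eta'$ touching both $h_+$ and $\{f,h_-\}$. So, in every member of this class, the sites of $\pi\setminus\{h_-\}$ lie in clusters touching $\{f,h_-\}$.

It follows that $l$ is not free, and that the cluster of $o$ avoids $\Gamma$ throughout the class. Since $\Gamma$ separates $o$ from $h_+$, the class has no doubles. Thus $\eta'$ was not spent in Step 4.

The right side of (4) is therefore nonnegative, which proves (3).

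Finally, each comparison above involves the probabilities of at most five B sites, all within distance 4 of $V$. Changing these by at most $\varepsilon$ changes the weights by factors $1+O(\varepsilon)$. The inequalities (5) are strict on a compact interval, so a single $\varepsilon>0$ works for all $t$. This completes the proof that $p_c(4^4)\ge0.57$.

### C. A universal bound for triangles and quadrilaterals

Consider any periodic planar lattice, uniform or not, whose faces are triangles and quadrilaterals, with at most two quadrilaterals at each vertex. Then

$$p_c\le\sqrt{5/2}-1<0.5812.\tag{7}$$

To prove this, place a center in each quadrilateral away from the boundary. Join it to the four corners and open it with probability $s$. Fix the configuration off one quadrilateral and its center. Let $\mathcal L$ and $\mathcal R$ now be the sets of corners touched by $L$ and by $R$; they may overlap.

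The center matters only when the open corners are exactly an opposite pair. So the conditional probability of $E$ is

$$G=G_1(p)-\nu(1-s)p^2q^2.$$

Here $G_1$ is the probability that $\mathcal L$ and $\mathcal R$ both contain an open site, and $\nu\in\{0,1,2\}$ counts the opposite pairs for which the center is pivotal.

If $\nu\ge1$, one corner lies only in $\mathcal L$ and the opposite corner only in $\mathcal R$. The other two corners give these cases.

| Membership of the other two corners | $G_1'(p)$ |
|---|---|
| neither set; neither set | $2p$ |
| one set; neither set | $p(1+3q)$ |
| one set each, the same | $p(1+q+4q^2)$ |
| one set each, different | $4pq(1+q)$ |
| both sets; neither set | $q(1+3p)$ |
| both sets; one set | $q(1+p+4pq)$ |
| both sets; both sets | $2q^2(1+2p)$ |

Only the fourth line permits $\nu=2$. For $0.5\le p\le0.6$, every line satisfies $G_1'\ge2\nu pq(1+q)$. For the last line this reduces to $1-p^2\ge p$.

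With $\Phi=p+p^2/2+spq$, it follows that

$$\partial_pG\,\partial_s\Phi\ge2\,\partial_sG\,\partial_p\Phi.$$

Average over the outside configuration and sum over faces. Each site is counted at most twice, so

$$\partial_p\Pr(E)\,\partial_s\Phi\ge\partial_s\Pr(E)\,\partial_p\Phi.$$

Thus $\Pr(E)$ is nonincreasing in $s$ along level curves of $\Phi$.

Start at $s=0$ with $p$ slightly above $\sqrt{5/2}-1$, so that $\Phi>3/4=\Phi(\frac12,\frac12)$. The level curve reaches $s=p$ at a value above $1/2$. That model is supercritical site percolation on a triangulation, which proves (7).

### D. The $(3^4,6)$ lattice

Here $p_c\le0.608$. Every site lies on exactly one hexagon. Add a closed center to each hexagon, and set $p=0.608$. We show that giving the seven sites of one hexagon a probability slightly above $1/2$ cannot increase $\Pr(E)$. Doing this to all hexagons away from the boundary produces a supercritical triangulation.

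Add closed terminals at the top and bottom, forming a 4-cycle with $o$ and $z$. The graph is now triangulated, so $E$ fails exactly when the closed terminals are joined by a closed path.

Fix the configuration off one hexagon and its center. We may assume that $E$ is neither constant nor determined by a single corner. Let $\mathcal L,\mathcal R$ be as in Sec. III C. Let $\mathcal T,\mathcal B$ be the sets of corners touched by the closed clusters of the top and bottom. All four sets are nonempty.

With the center open, $E$ holds exactly when $\mathcal L$ and $\mathcal R$ both contain an open corner. With the center closed, $E$ holds exactly when $\mathcal T$ or $\mathcal B$ is entirely open.

Let $i\le j$ be the sizes of $\mathcal T,\mathcal B$, and $k\le k'$ those of $\mathcal L,\mathcal R$. Contract the four clusters. A simple planar graph has at most ten edges across the annulus between a 4-cycle and a 6-cycle, so $i+j+k+k'\le10$.

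By closing one corner $x$ alone, we see that $x\in\mathcal T\cap\mathcal B$ exactly when $\mathcal L$ or $\mathcal R$ equals $\{x\}$. The same holds with the two pairs of sets exchanged. This fixes the overlaps and excludes $i=k=1$.

Put $y_h=2p^h-2^{-h}$. The required strict comparison with probability $1/2$ is

$$Y:=y_i+y_j-y_{|\mathcal T\cup\mathcal B|}>G_1(1/2).$$

To five decimals, $y_1,\dots,y_6$ are $0.716$, $0.48933$, $0.32451$, $0.21080$, $0.13492$, $0.08541$. The cases are:

| Case | $Y>$ | $G_1(1/2)\le$ |
|---|---|---|
| $i=j=1$ | 0.942 | $15/16$ |
| $i=1,\ j=2$ | 0.880 | $7/8$ |
| $i=1,\ j=3$ | 0.829 | $25/32$ |
| $i=1,\ j\ge4$ | 0.765 | $3/4$ |
| $k\ge2,\ i=j=2$ | 0.767 | $49/64$ |
| $k\ge2,\ i=2,\ j=3$ | 0.678 | $21/32$ |
| $k\ge2,\ i\ge2,\ i+j=6$ | 0.563 | $9/16$ |
| $k=1,\ i=2$ | 0.489 | $31/64$ |
| $k=k'=1,\ i\ge3$ | 0.324 | $1/4$ |
| $k=1<k',\ i=3$ | 0.449 | $7/16$ |

These finitely many inequalities are strict, so the comparison persists slightly above $1/2$. This proves the bound.

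### E. The $(4,8^2)$ and $(4,6,12)$ lattices

These lattices arise from the square and Kagomé lattices by replacing each vertex with a square. Each site has one *outer* edge, which leads to its *partner* in another square. Add centers to the squares as in Sec. III C, open with probability $s$. At $s=1$ the model is bond percolation with probability $p^2$ on the parent lattice.

Let $N=p\,\partial_p\Pr(E)$ and $I=\partial_s\Pr(E)$. We prove

$$N\ge4.7\,I/q\qquad(0.23\le q\le0.3).\tag{8}$$

Call an edge red if deleting it destroys $E$. Let $W$ be the expected number of red corners whose outer edge is not red. When a closed center is pivotal, opening either closed corner produces such a site, and the operation can be reversed. Hence

$$W\ge2(1-s)(p/q)I\ge4(1-s)I.$$

Fix the configuration off one square. Suppose $i$ partners lie in $L$ and $j$ in $R$, and define $\nu$ as before. The square contributes $\nu p^2q^2$ to $I$. Its expected number of red outer edges is at least $K_{ij}-2\nu(1-s)p^2q^2$. Therefore

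$$N\ge\sum_{\rm squares}\mathbb EK_{ij}+W/2.$$

Credit each site counted by $W$ to the square of its partner, with weight $1/2$. It suffices to show that $K_{ij}$ plus this credit is at least $4.7\nu p^2q$ on average. For $\nu=0$ this is trivial. For $\nu=1$ it follows from $K_{1j}\ge5p^2q$.

If $\nu=2$, two consecutive corners have partners in $L$ and the other two have partners in $R$. Call a partner *removable* if closing it leaves the other partner on its side connected to the terminal. By a shortest-path argument, each side has at least one removable partner. Let $J\in\{2,3,4\}$ be their total number, and put $x=q/p$.

- Closing one removable partner gives $J$ configurations of type $(1,2)$ or $(2,1)$. Each has $\nu=1$ and relative probability $x$.
- Closing one on each side gives at least $J-2$ configurations of type $(1,1)$ with $\nu=0$. Each has relative probability $x^2$.
- A nonremovable partner is counted by $W$ whenever $E$ holds and the other corner on its side is open. This has probability at least $p(1-q^2)-p^2q^2=p^2(1+pq)$.

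Each derived configuration determines the original one, by reopening the closed partners. In units of $p^2q$, the total surplus of this family is at least

$$4q-5.4+J(1-0.7x)+2(J-2)x(1+x)+(4-J)\frac{1+pq}{2q}.$$

This is linear in $J$. At $J=2$ it is at least $0.92-5.4+1.4+4>0$. At $J=4$ it equals $4q-1.4+1.2x+4x^2$, which is positive because $q\ge0.23$ and $x\ge0.29$. This proves (8).

By (8), $\Pr(E)$ is nonincreasing in $s$ when $\ln(p/q)+s/4.7$ is held fixed. Let $\beta$ be an upper bound for the bond threshold of the parent lattice. Since $e^{1/4.7}<1.24$, we obtain

$$\frac{p_c}{1-p_c}\le1.24\,\frac{\sqrt\beta}{1-\sqrt\beta},$$

provided the path stays in the range of (8).

For the square lattice, $\beta=1/2$ [15]. For the Kagomé lattice, Wierman, Yu and Huang [16] proved that one may take $\beta=0.526750$. Both paths stay in range, and they give $p_c(4,8^2)<0.7497$ and $p_c(4,6,12)<0.7665$.

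### F. Conclusions

We have raised the lower bound for the square lattice from $0.556$ to $0.57$. We have also proved upper bounds within $0.031$ of the estimated thresholds for five of the seven unsolved lattices measured in [1]. The numerical estimates remain far more precise than these bounds. We claim no improvement for the honeycomb or $(3,4,6,4)$ lattices, and no new lower bound other than that for the square lattice. Counting red neighbors in larger neighborhoods may narrow the remaining gaps.

## Appendix: Verification of (5)

The power series of $b(t)$ has nonnegative coefficients and begins $0.43+0.1032t$. Since $b(0.43)<0.5703$, we have on $[0,0.43]$

$$0.43+0.1t\le b\le0.43+0.104t+0.52t^2\le0.43+0.33t.$$

Put $\psi=0.24-0.035t-0.275t^2$, so that $\delta=2a\psi/(1+t)$. We also use $(1+t)/(1-t)\ge1+2t$. In each case below, the displayed quantity is a positive multiple of the difference between the two sides of the inequality.

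For (5a),

$$1-t-2\psi(1+t+t^2)=0.52-1.41t+0.14t^2+0.62t^3+0.55t^4.$$

This decreases on the interval and exceeds $0.007$ at $t=0.43$.

For (5b), using $\bar b\ge0.57-0.33t$,

$$\bar b(1-2\psi)-\psi(1+t)\ge0.0564-0.3367t+0.6004t^2.$$

For (5c), use $\bar b^2\ge0.3249-0.119t-0.593t^2$, $b^2\ge0.1849+0.086t$ and $1-\psi(1-t)\ge0.76+0.24t$. Then

$$\bar b^2[1-\psi(1-t)]+b^2t\frac{1+t}{1-t}-\psi(1+t)\ge0.0069-0.033t+0.28t^2.$$

For (5d), using $b/\bar b\ge0.754+0.3t$,

$$1-t+2t\,\frac b{\bar b}\,\frac{1+t}{1-t}-2\psi(2+3t+2t^2)\ge0.04-0.792t+3.966t^2.$$

The last three quadratics have negative discriminants, so they are positive.

## References

[1] P. N. Suding and R. M. Ziff, Phys. Rev. E **60**, 275 (1999); cond-mat/9811416.

[2] J. L. Jacobsen, J. Phys. A **47**, 135001 (2014); **48**, 454003 (2015).

[3] M. Elisov, arXiv:2610.31190.

[4] O. Riordan and M. Walters, Phys. Rev. E **76**, 011110 (2007).

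[5] M. V. Menshikov and K. D. Pelikh, Math. Notes **46**, 778 (1989).

[6] J. van den Berg and A. Ermakov, Random Struct. Algorithms **8**, 199 (1996).

[7] J. C. Wierman, Combin. Probab. Comput. **4**, 181 (1995).

[8] J. C. Wierman, "Percolation thresholds, exact," in *Encyclopedia of Complexity and Systems Science* (Springer, 2009), and the work with W. D. May and R. Parviainen surveyed there.

[9] J. C. Wierman and S. P. Oberly, "A new upper bound for the site percolation threshold of the square lattice" (Springer, 2024).

[10] A. Coniglio, J. Phys. A **15**, 3829 (1982).

[11] B. Bollobás and O. Riordan, *Percolation* (Cambridge University Press, 2006).

[12] G. R. Grimmett and Z. Li, "Hyperbolic site percolation," arXiv:2203.00981.

[13] M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991).

[14] R. A. Neher, K. Mecke and H. Wagner, arXiv:0708.3250.

[15] H. Kesten, Commun. Math. Phys. **74**, 41 (1980).

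[16] J. C. Wierman, G. Yu and T. Huang, Electron. J. Combin. **22**(2), P2.52 (2015).
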